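\documentclass[10pt,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^{\frown}}

\title{\Large\textbf{A semiselective coideal without p--points in ZFC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Cano, Di Prisco, and Hru\v{s}\'ak proved, from the continuum hypothesis and the existence of a Suslin tree, that some semiselective coideal contains no p--point, and hence no selective ultrafilter. We give a short proof of this theorem which needs neither hypothesis. This answers the two questions in their article. It also refutes their companion claim that, consistently, every semiselective coideal contains a selective ultrafilter. We locate the error in the argument for that claim: forcing with a semiselective coideal need not be proper.
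\end{abstract}

\section{Introduction}

Selective coideals were introduced by Mathias in \cite{Mathias} as a setting for local Ramsey theory. Farah showed in \cite{Farah} that the weaker notion of semiselectivity is the one that characterizes the local form of Ellentuck's theorem (see also \cite[Section 7.1]{TodorcevicBook}). Under the continuum hypothesis $\mathrm{CH}$, a selective ultrafilter can be found inside any selective coideal (see \cite[Proposition 0.11]{Mathias}). Cano, Di Prisco, and Hru\v{s}\'ak studied the corresponding problem for semiselective coideals in \cite{CDH}, where their main result has two parts:
\begin{enumerate}
\item[(A)] If $\mathrm{CH}$ holds and a Suslin tree exists, then some semiselective coideal contains no p--point, and so no selective ultrafilter (\cite[Theorems 5.2 and 5.3]{CDH}).
\item[(B)] There is a model of $\mathrm{ZFC}$ in which all semiselective coideals contain selective ultrafilters (\cite[Theorem 6.1]{CDH}).
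\end{enumerate}

\medskip

We prove the conclusion of (A) in $\mathrm{ZFC}$ alone. Consequently, no proof of (B) is offered here: \emph{statement (B) is false}.

\medskip

The plan of our proof comes from \cite{CDH}. One embeds a $\sigma$--distributive tree without uncountable chains into the infinite subsets of $\omega$, and shows that a p--point inside the resulting coideal would produce an uncountable chain. In \cite{CDH} the tree is Suslin, and the embedding is built by a bookkeeping of partitions that relies on $\mathrm{CH}$. We use a subtree of $2^{<\omega_1}$ in which every node has $\mathfrak{c}$ many extensions a few limit levels higher. All colorings of pairs can then be handled at once above each node, and the bookkeeping disappears. Binary splitting, in turn, gives an argument against p--points which does not need the levels to be countable.

\medskip

Two other ingredients are borrowed. Our tree is a recoding of the forcing of Baumgartner, Harrington, and Kleinberg \cite{BHK} for adding a club inside a stationary set, which was studied as a tree by Todorcevic in \cite{TodorcevicTrees}; the proof of Lemma \ref{tree} is the usual one for that forcing. The device of treating all colorings simultaneously on $\mathfrak{c}$ many almost disjoint sets has been used, with trees of height $\omega$, to construct Ramsey coideals (see \cite[Example 2.2]{Farah}, \cite{HMTU}, and \cite[Section 4]{CDU}).

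\medskip

Section \ref{prelim} collects the definitions. Section \ref{main} contains the construction, which uses no forcing and no result of \cite{CDH}. In Section \ref{consistency} we draw the consequences for (B) and identify the step at which its proof fails.

\medskip

For $A,B\subseteq\omega$ and $m\in\omega$, we write $A\subseteq^{*}B$ if $A\setminus B$ is finite, and we put $A/m=\{n\in A: n>m\}$. The members of $2^{<\omega_1}$, that is, the binary sequences of countable length, are called \textit{nodes}. The length of a node $t$ is $|t|$, and $s\sqsubseteq t$ means that $t$ extends $s$. A subset $S$ of a tree $T\subseteq 2^{<\omega_1}$ is \textit{dense} if every node of $T$ has an extension in $S$. Limit ordinals are nonzero. For the basic facts on clubs and stationary sets, see \cite[Chapter 8]{Jech}.

\medskip

A \textit{coloring} is a function $c:[\omega]^2\to 2$, and $\mathcal{C}$ denotes the set of all colorings. A set $A$ is \textit{$c$--homogeneous} if $c$ is constant on $[A]^2$. By Ramsey's theorem \cite{Ramsey}, every infinite subset of $\omega$ has an infinite $c$--homogeneous subset.

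\section{Semiselective ideals and p--points}\label{prelim}

A \textit{coideal} on $\omega$ is a nonempty family of infinite subsets of $\omega$ which is closed under supersets and which contains $X$ or $Y$ whenever it contains $X\cup Y$. These families are exactly the complements $\I^{+}=\wp(\omega)\setminus\I$ of the proper ideals $\I$ that contain all finite sets. A family $\D\subseteq\I^{+}$ is \textit{dense--open} if every member of $\I^{+}$ has a subset in $\D$, and every subset of a member of $\D$ that lies in $\I^{+}$ also lies in $\D$.

\begin{definition}[\cite{Farah}]
An ideal $\I$, or its coideal $\I^{+}$, is \textit{semiselective} if, given $A\in\I^{+}$ and dense--open families $\D_n\subseteq\I^{+}$ for $n\in\omega$, one can find $D\in\I^{+}$ such that $D\subseteq A$ and $D/m\in\D_m$ for every $m\in D$.
\end{definition}

\begin{definition}
Let $\U$ be a non--principal ultrafilter on $\omega$. It is \textit{selective} if for every decreasing sequence $\{X_n\}_{n\in\omega}\subseteq\U$ there is $X\in\U$ with $X/m\subseteq X_m$ for every $m\in X$. It is a \textit{p--point} if for every countable family $\mathcal{F}\subseteq\U$ there is $X\in\U$ with $X\subseteq^{*}Y$ for every $Y\in\mathcal{F}$.
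\end{definition}

Selective ultrafilters are p--points, as one sees by applying selectivity to the intersections of the initial segments of an enumeration of $\mathcal{F}$.

\section{A semiselective coideal containing no p--point}\label{main}

\begin{theorem}\label{maintheorem}
($\mathrm{ZFC}$). There is a semiselective coideal on $\omega$ which contains no p--point, and therefore no selective ultrafilter.
\end{theorem}

We define a tree $T$ in Subsection \ref{subtree}. In Subsection \ref{subcoideal} we attach a subset of $\omega$ to each of its nodes and check that these sets generate the required coideal.

\subsection{The tree}\label{subtree}

Since $|\mathcal{C}\times\omega_1|=\mathfrak{c}$, we can fix a surjection $\pi:2^{\omega}\to\mathcal{C}\times\omega_1$. We give each node $t$ a \textit{label} $(c_t,\gamma_t)\in\mathcal{C}\times\omega_1$. If $|t|=\lambda+\omega$ with $\lambda$ a limit ordinal, then the label is read from the last $\omega$ digits of $t$:
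\[
(c_t,\gamma_t)=\pi(\langle t(\lambda+n):n\in\omega\rangle).
\]
For all other nodes, $c_t$ is the constant coloring $0$ and $\gamma_t=0$.

\medskip

Fix a stationary set $E\subseteq\omega_1$ whose complement is also stationary. After intersecting $E$ with a club, we may assume that each of its elements is a limit of limit ordinals. Let
\[
T=\{t\in 2^{<\omega_1} : \text{for every } \delta\in E \text{ with } \delta\leq|t| \text{ there is } \alpha<\delta \text{ with } \gamma_{t\restriction\alpha}\geq\delta\}.
\]
The set $T$ contains the empty node and is closed under initial segments.

\begin{lemma}\label{tree}
The tree $T$ has the following properties:
\begin{enumerate}
\item[(a)] If $s\in T$, then $s\cat 0,\, s\cat 1\in T$. Moreover, every pair in $\mathcal{C}\times\omega_1$ is the label of some $t\in T$ of limit length which properly extends $s$.
\item[(b)] Every chain in $T$ is countable.
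\item[(c)] If $s\in T$ and the sets $S_n\subseteq T$, for $n\in\omega$, are dense, then some $t\in T$ extends $s$ and extends a member of each $S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No $\delta\in E$ satisfies $|s|<\delta\leq|s|+\omega+\omega$, so every extension of $s$ of length at most $|s|+\omega+\omega$ belongs to $T$. To obtain a prescribed label, append to $s$ first $\omega$ zeros and then a $\pi$--preimage of that label.

\medskip

(b) The union of an uncountable chain would be a function $x:\omega_1\to 2$ with $x\rest\delta\in T$ for all $\delta<\omega_1$. The ordinals $\delta$ such that $\gamma_{x\restriction\alpha}<\delta$ for all $\alpha<\delta$ form a club, so one of them belongs to $E$. For this $\delta$ we have $x\rest\delta\notin T$, a contradiction.

\medskip

(c) Let $\theta$ be a large regular cardinal. As $\omega_1\setminus E$ is stationary, there is a countable $M\prec H(\theta)$, containing $\pi$, $T$, $s$, and $\langle S_n:n\in\omega\rangle$, such that $\mu=M\cap\omega_1\notin E$. Write $\mu=\{\beta_n:n\in\omega\}$ and put $s_0=s$. Given $s_n\in T\cap M$, use (a) and elementarity to choose a proper extension $u_n\in T\cap M$ of $s_n$ with $\gamma_{u_n}=\beta_n$, and then an extension $s_{n+1}\in S_n\cap M$ of $u_n$.

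Let $t=\bigcup_{n\in\omega}s_n$, so that $|t|\leq\mu$. All proper initial segments of $t$ belong to $T$. Hence, to see that $t\in T$, we need only check the defining condition for $\delta=|t|$ when $|t|\in E$. In that case $|t|<\mu$, so $|t|=\beta_n$ for some $n$, and $\alpha=|u_n|<|t|$ satisfies $\gamma_{t\restriction\alpha}=|t|$.
\end{proof}

\subsection{The coideal}\label{subcoideal}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
By recursion on length, choose infinite sets $A_t\subseteq\omega$, for $t\in T$, as follows:
\begin{enumerate}
\item[(i)] $A_{\emptyset}=\omega$.
\item[(ii)] The sets $A_{t\cat 0}$ and $A_{t\cat 1}$ partition $A_t$.
\item[(iii)] If $|t|$ is a limit ordinal, then $A_t$ is $c_t$--homogeneous and $A_t\subseteq^{*}A_{t\restriction\alpha}$ for all $\alpha<|t|$.
\end{enumerate}
For (iii), take an infinite pseudo--intersection of the countable $\subseteq^{*}$--decreasing chain $\{A_{t\restriction\alpha}\}_{\alpha<|t|}$ and shrink it by Ramsey's theorem.

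\medskip

By construction, $s\sqsubseteq t$ implies $A_t\subseteq^{*}A_s$. If $s$ and $t$ are incomparable, then $A_s\cap A_t$ is finite, by (ii) at their longest common initial segment. If $s$ properly extends $t$, then $A_t\setminus A_s$ is infinite, again by (ii). Thus, for all $s,t\in T$,
\begin{equation}\label{embedding}
A_t\subseteq^{*}A_s \quad\text{if and only if}\quad s\sqsubseteq t.
\end{equation}
Also, (iii) and Lemma \ref{tree}(a) show that
\begin{equation}\label{homogeneous}
\text{for all } s\in T \text{ and } c\in\mathcal{C} \text{ there is } t\in T \text{ with } s\sqsubseteq t \text{ and } A_t \text{ $c$--homogeneous}.
\end{equation}
Define
\[
\I^{+}=\{X\subseteq\omega : A_t\subseteq^{*}X \text{ for some } t\in T\}.
\]

\textit{Claim 1.} The family $\I^{+}$ is a coideal.

\smallskip

It is a nonempty family of infinite sets, and it is closed under supersets. Suppose that $A_s\subseteq^{*}X\cup Y$. Give a pair $m<n$ color $1$ exactly when $m\in X$. By \eqref{homogeneous}, there is an extension $t\in T$ of $s$ with $A_t\subseteq X$ or $A_t\cap X=\emptyset$. In the first case $X\in\I^{+}$. In the second, $A_t\subseteq^{*}Y$ and so $Y\in\I^{+}$.

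\medskip

\textit{Claim 2.} The coideal $\I^{+}$ is semiselective.

\smallskip

Let $A\in\I^{+}$, say $A_s\subseteq^{*}A$, and let $\D_n\subseteq\I^{+}$ be dense--open for $n\in\omega$. Each set
\[
S_n=\{v\in T : A_v\subseteq^{*}B \text{ for some } B\in\D_n\}
\]
is dense in $T$. Indeed, given $u\in T$, take $B\in\D_n$ with $B\subseteq A_u$ and $v\in T$ with $A_v\subseteq^{*}B$; then $v\in S_n$, and $u\sqsubseteq v$ by \eqref{embedding}. Lemma \ref{tree}(c) now gives an extension $t\in T$ of $s$ and sets $B_n\in\D_n$ such that $A_t\subseteq^{*}B_n$ for all $n$.

Give a pair $m<n$ color $1$ exactly when $n\in B_m$. By \eqref{homogeneous}, there is an extension $w\in T$ of $t$ such that $A_w$ is homogeneous. Its color is $1$, because $A_w\subseteq^{*}B_m$ for $m=\min A_w$. Put $D=A_w\cap A$. Since $A_w\subseteq^{*}A$, the set $D$ and all its tails $D/m$ belong to $\I^{+}$. For $m\in D$ we have $D/m\subseteq B_m$, and hence $D/m\in\D_m$.

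\medskip

\textit{Claim 3.} The coideal $\I^{+}$ contains no p--point.

\smallskip

Suppose that $\U\subseteq\I^{+}$ is a p--point, and let $C=\{t\in T:A_t\in\U\}$. Incomparable nodes carry almost disjoint sets, so $C$ is a chain, and it is countable by Lemma \ref{tree}(b). Let $b=\bigcup C$, and choose $X\in\U$ with $X\subseteq^{*}A_t$ for all $t\in C$. By \eqref{embedding},
\begin{equation}\label{above}
\text{if } s\in T \text{ and } A_s\subseteq^{*}X, \text{ then } b\sqsubseteq s.
\end{equation}
Such an $s$ exists because $X\in\I^{+}$, and so $b\in T$. Moreover, by \eqref{above}, any $A_s$ that is almost contained in $X$ is almost contained in $A_b$. Hence $X\setminus A_b\notin\I^{+}$, and in particular $X\setminus A_b\notin\U$. It follows that $A_b\in\U$. By (ii), $A_{b\cat i}\in\U$ for some $i\in 2$. Then $b\cat i\in C$, which contradicts $b=\bigcup C$.
\end{proof}

\section{The consistency claim and properness}\label{consistency}

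Theorem \ref{maintheorem} holds in every model of $\mathrm{ZFC}$, which gives the following.

\begin{corollary}
The statement that every semiselective coideal contains a selective ultrafilter is refutable in $\mathrm{ZFC}$. In particular, \cite[Theorem 6.1]{CDH} is false.
\end{corollary}

This also settles Questions 6.7 and 6.8 of \cite{CDH}. The first asks whether $\mathrm{CH}$ alone yields a semiselective coideal without selective ultrafilters, and the answer is yes. The second asks whether (B) can hold together with $\mathrm{CH}$, and the answer is no.

\medskip

The argument for (B) in \cite{CDH} iterates forcings of the form $(\I^{+},\subseteq^{*})$, with $\I$ semiselective, and applies preservation theorems for proper iterands. The properness of these forcings is asserted in the paragraph following \cite[Lemma 6.6]{CDH}, on the grounds that a diagonalization $B$ of the dense--open sets of a countable model $M$ is $M$--generic. However, genericity requires $\D\cap M$ to be predense below $B$ for each dense--open $\D\in M$. Diagonalization only places $B$ below some member of $\D$, and that member need not belong to $M$. Our example shows that the assertion itself fails.

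\begin{proposition}
Let $\I^{+}$ be the semiselective coideal of Subsection \ref{subcoideal}. Forcing with $(\I^{+},\subseteq^{*})$ makes $E$ nonstationary, so this forcing is not proper.
\end{proposition}

\begin{proof}
By \eqref{embedding}, the map $t\mapsto A_t$ identifies $T$, with longer nodes being stronger, with a dense subset of $(\I^{+},\subseteq^{*})$. We may therefore force with $T$. By Lemma \ref{tree}(c), this forcing is $\sigma$--distributive and so preserves $\omega_1$.

For each $\alpha<\omega_1$, the set $\{t\in T:|t|\geq\alpha\}$ is dense. This follows by induction on $\alpha$, using Lemma \ref{tree}(a) at successors and Lemma \ref{tree}(c) at limits. Thus the union of the generic chain is a function $x:\omega_1\to 2$ whose proper initial segments all belong to $T$. In the extension, the ordinals closed under $\alpha\mapsto\gamma_{x\restriction\alpha}$ form a club, and this club is disjoint from $E$ by the definition of $T$. Since proper forcings preserve stationary subsets of $\omega_1$ (see \cite[Chapter 31]{Jech}), the proposition follows.
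\end{proof}

The example does not rule out a version of (B) restricted to proper forcings, which we leave as a question.

\begin{question}
Is it consistent, relative to $\mathrm{ZFC}$ alone, that $\I^{+}$ contains a selective ultrafilter whenever $\I$ is semiselective and $(\I^{+},\subseteq^{*})$ is proper?
\end{question}

\end{document}
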